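# Combined States of Two-Component Nonlinear Schrödinger Models with a Double-Well Potential beyond the Two-Mode Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a binary Bose-Einstein condensate with equal interaction coefficients in a double-well trap. Its two-component ("combined") states were previously obtained from a two-mode approximation and by numerical continuation. Here the untruncated equations are treated rigorously. For weak tunneling, and norms below a bound independent of the tunneling rate, we find all states built on the two lowest levels and determine their spectral stability. Symmetry breaking occurs at a single critical population difference. Further results hold at arbitrary amplitude. With attraction, orbitally stable sets of asymmetric states exist at large norm whenever the nodeless component holds a fixed majority. With repulsion, each symmetric combined branch is a unique arc. At large chemical potential it is connected through asymmetric states to an asymmetric single-component state. Combined branches also exist in three parameter ranges where they had been reported absent.

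## I. Introduction

Nonlinear Schrödinger (NLS) equations with external potentials describe trapped Bose-Einstein condensates (BECs) and light in inhomogeneous Kerr media. The double-well potential (DWP) is the simplest trap in which tunneling competes with the nonlinearity. The resulting self-trapping and symmetry breaking have been observed in condensates [1] and in photorefractive crystals [2].

For one component the theory is well developed. Predictions of the two-mode model [3] were justified for small norms [4] and in the semiclassical limit [5]. Symmetry breaking at larger norms was analyzed in [6,7], and the dynamics near the bifurcation in [8]. A recent extension covers the cubic-quintic equation [9].

For two components, Wang, Kevrekidis, Whitaker and Malomed [10] found four combined branches. Two of them, C2 and C4, bridge an even state of one species and an odd state of the other. The asymmetric branches C1 and C3 bifurcate from these bridges. Their findings rest on numerical solutions of the full and two-mode equations. Later studies of binary Josephson junctions [11,12] explored more general interactions and dynamics, mainly through two-mode models.

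Analytical results for the full coupled equations concern related settings. They include stable positive states in a trap [13] and bifurcations in the absence of a potential [14]. Closest to our problem is Ref. [15], on states with nodes near the linear limit of a parabolic trap. Such an expansion at a fixed potential does not reach the secondary bifurcations in a DWP. We know of no earlier proof of the diagram of Ref. [10].

Our aim is to prove that diagram, correct it, and continue it to strong nonlinearity. Theorem 1 gives the exact number and the stability of the weakly nonlinear states, uniformly in the tunneling rate. Theorems 2 and 3 need no smallness assumption, and apply to the particular trap used in [10].

Section II develops a self-consistent formulation, stability criteria and an exact reduction. Section III applies them to the bifurcations, and Section IV summarizes the results and their limits.

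## II. Analytical consideration

### The model

We consider the Manakov system with a potential,

$$
\begin{aligned}
iu_t&=Lu+\sigma(|u|^2+|v|^2)u-\mu_1u,\\
iv_t&=Lv+\sigma(|u|^2+|v|^2)v-\mu_2v,
\end{aligned}
\qquad L=-\tfrac12\partial_x^2+V(x). \tag{1}
$$

Here $\sigma=-1$ means attraction and $\sigma=+1$ repulsion. A linear coupling of $u$ and $v$ can be removed by a constant rotation, as in [16].

Throughout, $V$ is continuous, even and nonnegative, and tends to infinity with $|x|$. The example of Ref. [10] is

$$
V=\tfrac12\Omega^2x^2+V_0\,\mathrm{sech}^2(x/w),\qquad \Omega=0.1,\quad V_0=1,\quad w=0.5. \tag{2}
$$

Let $\omega_k$ and $u_k$ be the eigenvalues and normalized eigenfunctions of $L$, and let $\delta=\omega_1-\omega_0$. We write $\|\cdot\|$ for the $L^2$ norm. The energy space $\mathcal X$, with squared norm $\langle\psi,(L+1)\psi\rangle$, embeds in $L^\infty$, and compactly in $L^2$ and $L^4$.

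Equation (1) is globally well posed in $\mathcal X^2$. After the $\mu$ terms are removed by phase factors, $\psi=(u,v)$ conserves the Gram matrix $\langle\psi_j,\psi_k\rangle$ and the energy

$$
\mathcal E(\psi)=\sum_j\langle\psi_j,L\psi_j\rangle+\frac\sigma2\int|\psi|^4dx .
$$

For real $W\in L^2$, the operator $H=L+W$ has simple eigenvalues $E_k[W]$ and real normalized eigenfunctions $\phi_k[W]$ with $k$ nodes. These are analytic in $W$ [17]. By the compact embedding, weak convergence of $W$ implies convergence of $E_k$, and of $\phi_k^2$ in $L^2$.

Both components of a stationary state are eigenfunctions of the same $H$, with $W=\sigma(|u|^2+|v|^2)$. They are therefore real up to constant phases. If $\mu_1=\mu_2$, the state is a $U(2)$ rotation of a single-component one.

We study *doublet states*, which populate the two lowest levels. Up to these symmetries and the order of the components, they are

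$$
\Phi=(\Phi_0,\Phi_1)=(\sqrt{N_0}\,\phi_0,\sqrt{N_1}\,\phi_1),\qquad
W=\sigma\rho[W],\quad \rho[W]=N_0\phi_0^2+N_1\phi_1^2 . \tag{3}
$$

Their chemical potentials are $E_0$ and $E_1$. We set

$$
N=N_0+N_1,\qquad D=N_0-N_1,\qquad \Delta=E_1-E_0>0,\qquad f=\phi_0\phi_1 .
$$

A state is *symmetric* if $W$ is even, and *asymmetric* otherwise. If $N_0N_1=0$, it is an even (S), odd (AN) or asymmetric (AS) single-component state. As in [10], a suffix 1 or 2 says whether it occupies $u$ or $v$.

### Linear stability

A perturbation $\Phi_j+p_j+iq_j$ leads to the eigenvalue problem

$$
\lambda p_j=(H-E_j)q_j,\qquad \lambda q_j=-(H-E_j)p_j-\sigma\Phi_j\eta,\qquad \eta=2\sum_j\Phi_jp_j .
$$

Its spectrum is discrete. The state is *spectrally stable* if every $\lambda$ is imaginary. For $z=\lambda^2\notin(-\infty,0]$ we can solve uniquely for $p_j,q_j$ in terms of $\eta$. This gives the equivalent equation

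$$
[1+\sigma K(z)]\eta=0,\qquad K(z)=2\sum_{j=0,1}N_j\,\phi_j\frac{H-E_j}{(H-E_j)^2+z}\,\phi_j , \tag{4}
$$

familiar from the random-phase approximation. With $d_{jk}=E_k-E_j$, an eigenfunction expansion yields

$$
K(z)=\frac{2D\Delta}{\Delta^2+z}|f\rangle\langle f|+R(z),\qquad
R(z)=\sum_{j\le1,\;k\ge2}\frac{2N_jd_{jk}}{d_{jk}^2+z}|\phi_j\phi_k\rangle\langle\phi_j\phi_k| . \tag{5}
$$

This formula also defines $K(0)$. By first-order perturbation theory, $-K(0)$ is the derivative of $\rho[W]$. For $z\ge0$, $R(z)$ is compact and

$$
0\le R(z)\le\frac{2\sum_jN_j\|\phi_j\|_\infty^2}{d_{12}},\qquad 0\le-R'(z)\le\frac{R(z)}{d_{12}^2+z}. \tag{6}
$$

Suppose $1+\sigma R(0)>0$, as is always true for $\sigma=+1$. Define

$$
\theta(z)=\langle f,[1+\sigma R(z)]^{-1}f\rangle,\qquad
F(z)=\Delta^2+z+2\sigma D\Delta\,\theta(z),\qquad Q=F(0)/\Delta. \tag{7}
$$

The first term of (5) has rank one, so real unstable eigenvalues correspond exactly to positive zeros of $F$. Likewise, $1+\sigma K(0)$ is positive if $Q>0$ and singular if $Q=0$. If $Q<0$, it is invertible with exactly one negative eigenvalue.

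For a solution of (4) with nonreal $z$, put

$$
m_{jk}=2(N_j-N_k)d_{jk}|\langle\phi_j\phi_k,\eta\rangle|^2\qquad (j\le1,\ j<k),
$$

where $N_k=0$ for $k\ge2$. Pairing (4) with $\eta$ gives $\sigma\|\eta\|^2+\sum m_{jk}/(d_{jk}^2+z)=0$. Its imaginary and real parts imply

$$
\sum_{j<k}\frac{m_{jk}}{|d_{jk}^2+z|^2}=0,\qquad
\sigma\|\eta\|^2+\sum_{j\le1,\;k\ge2}\frac{m_{jk}(d_{jk}^2-\Delta^2)}{|d_{jk}^2+z|^2}=0 . \tag{8}
$$

If $D\ge0$, all $m_{jk}$ are nonnegative, and (8) forces $\eta=0$. The second identity also forces $\eta=0$ if $\sigma=+1$ and $d_{12}\ge\Delta$.

In the latter case, (6) gives $\theta'<\theta/(\Delta^2+z)$. Hence $\theta/(\Delta^2+z)$ decreases strictly, and $F$ has no positive zero when $Q\ge0$. When $Q<0$, a positive zero always exists because $\theta$ is bounded. We have shown the following.

**Lemma 1.** *A state with $D\ge0$ has no oscillatory instability. For $\sigma=+1$, a state with $Q<0$ has a real unstable eigenvalue. For $\sigma=+1$ and $E_2-E_1\ge E_1-E_0$, there is no oscillatory instability, and the state is spectrally stable if and only if $Q\ge0$.*

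### Energy

The next argument adapts the energy-Casimir method for decreasing occupation numbers [18,19] to a fixed Gram matrix. Write $q_H(\psi)=\sum_j\langle\psi_j,H\psi_j\rangle$. If $\psi$ has Gram matrix $\mathrm{diag}(N_0,N_1)$, then

$$
q_H(\psi)\ge N_0E_0+N_1E_1 \tag{9}
$$

in either of two situations:

- (i) $D\ge0$. To see this, add $D$ times the Rayleigh bound for $E_0$ to $N_1$ times the Ky Fan bound for $E_0+E_1$.
- (ii) $W$ and $\psi_0$ are even, and $\psi_1$ is odd.

Equality requires $\psi_j=\sqrt{N_j}\phi_j$ up to phases, or up to $U(2)$ in case (i) with $D=0$. The energy attains its minimum under either set of constraints, by the Gagliardo-Nirenberg inequality and compactness.

Let $\sigma=+1$. A minimizer among even-odd pairs can be taken nonnegative for $x>0$. Its components are then the lowest eigenfunctions of each parity, so it is a symmetric doublet state. For any doublet state $\Phi$,

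$$
\mathcal E(\psi)-\mathcal E(\Phi)=q_H(\psi)-q_H(\Phi)+\tfrac12\big\||\psi|^2-|\Phi|^2\big\|^2 .
$$

By (9), the symmetric state is unique. For $D\ge0$ it is the only doublet state and the only minimizer, up to the symmetries.

Let $\sigma=-1$ and $D\ge0$. Now $\mathcal E(\psi)=\min_W[q_{L+W}(\psi)+\frac12\|W\|^2]$, with the minimum at $W=-|\psi|^2$. By (9), every energy minimizer is a doublet state whose potential minimizes

$$
J(W)=N_0E_0[W]+N_1E_1[W]+\tfrac12\|W\|^2 . \tag{10}
$$

The Hessian of $J$ is $1-K(0)$.

Stability follows by the argument of Cazenave and Lions [20]. Consider a sequence whose Gram matrices tend to $\mathrm{diag}(N_0,N_1)$ and whose energies tend to the minimum. A subsequence converges to a minimizer in $L^2\cap L^4$, and then in $\mathcal X^2$ because the energies converge. The conservation laws therefore keep nearby solutions close to the set of minimizers for all time.

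**Lemma 2.** *For $D\ge0$, the energy minimizers at fixed Gram matrix are doublet states and form an orbitally stable set. For $\sigma=+1$ there is exactly one symmetric state for each $(N_0,N_1)$. If also $D\ge0$, it is the only doublet state.*

### Exact reduction for weak nonlinearity

Put $\Gamma_j=\int u_j^4$ and $\Gamma=\int u_0^2u_1^2$. Fix $\Lambda\ge1$ and assume

$$
\omega_1\le\Lambda,\quad \omega_2-\omega_1\ge1/\Lambda,\quad \Gamma\ge1/\Lambda,\qquad \delta\le\epsilon^2,\quad 0<N\le\epsilon . \tag{11}
$$

The small number $\epsilon$ and all constants in this reduction depend only on $\Lambda$. In particular, $N/\delta$ may be arbitrarily large.

The conditions on $V$ hold, for example, for the potential in (2) with $V_0=w^{-2}$ and small $w$. The barrier then tends to a Dirichlet condition at the origin, so $\omega_0,\omega_1\to3\Omega/2$ and $\omega_2\to7\Omega/2$.

Two preliminary estimates are needed. First, $|u_1|$ is even, with mean energy $\omega_0+\delta$. The spectral gap thus gives $\||u_1|-u_0\|_{\mathcal X}=O(\sqrt\delta)$. Hence

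$$
\|u_0^2-u_1^2\|=O(\sqrt\delta),\qquad \Gamma_j=\Gamma+O(\sqrt\delta). \tag{12}
$$

Second, a stationary state has $\|W\|_{L^1}=N$, so min-max gives $E_k+1=(\omega_k+1)(1+O(N))$. Any state whose populated chemical potentials are at most $\omega_1+1/(2\Lambda)$ is therefore a doublet state. For doublet states, $\|\phi_j\|_{\mathcal X}=O(1)$ and $\|W\|=O(N)$.

Let $P[W]$ be the Riesz projector of $L+W$ for the circle $|E-\omega_1|=1/(2\Lambda)$. On this circle, $(L-E)^{-1}:\mathcal X^*\to\mathcal X$ is uniformly bounded. By the Neumann series, $P$ is holomorphic and bounded on a fixed ball of complex $W\in L^2$. On a smaller fixed ball, so are

$$
e_j=\sum_{k=0,1}(S^{-1/2})_{kj}Pu_k,\quad\text{where } S_{jk}=\int Pu_j\,Pu_k,
$$

and the matrix

$$
h=\Big(\int e_jHe_k\Big)=\bar E-\frac12\begin{pmatrix}a&b\\ b&-a\end{pmatrix}.
$$

The first variation of $Pu_j$ is orthogonal to $u_0$ and $u_1$. Hence $h=\mathrm{diag}(\omega_0,\omega_1)+(\int Wu_ju_k)+O(\|W\|^2)$.

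For real $W$, write $(a,b)=\Delta(\cos2\alpha,\sin2\alpha)$. Then

$$
\phi_0=e_0\cos\alpha+e_1\sin\alpha,\qquad \phi_1=-e_0\sin\alpha+e_1\cos\alpha . \tag{13}
$$

Equation (3) is equivalent to the pair

$$
W=\sigma\Big[\frac{N+X}2e_0^2+\frac{N-X}2e_1^2+Ze_0e_1\Big], \tag{14}
$$

$$
(X,Z)=D\,(a,b)/\Delta . \tag{15}
$$

For $\gamma=(N,X,Z)$ in a fixed complex ball, (14) is a contraction in $W$. Its unique small solution is holomorphic in $\gamma$.

Changing the sign of $Z$ reflects $W$. Thus $a$, $\bar E$ and $\beta=b/Z$ are holomorphic functions of $(N,X,s)$, where $s=Z^2$. Cauchy's estimates bound their derivatives uniformly. Their expansions are

$$
\begin{aligned}
a&=\delta+\tfrac\sigma2[(\Gamma_1-\Gamma_0)N-(\Gamma_0+\Gamma_1-2\Gamma)X]+O(|\gamma|^2),\\
\beta&=-2\sigma\Gamma+O(|\gamma|),\\
\bar E&=\tfrac12(\omega_0+\omega_1)+\tfrac\sigma4[(\Gamma_0+\Gamma_1+2\Gamma)N+(\Gamma_0-\Gamma_1)X]+O(|\gamma|^2).
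\end{aligned} \tag{16}
$$

For $Z=0$ the potential is even, so $b=0$ and $a=\Delta>0$. Consequently (15) has exactly two kinds of solutions:

$$
\text{symmetric:}\quad Z=0,\quad X=D; \tag{17}
$$

$$
\text{asymmetric:}\quad Z\ne0,\quad G\equiv a-\beta X=0,\quad -\sigma D=\sqrt{X^2+Z^2}. \tag{18}
$$

In the second case $\Delta=\beta D$. No truncation has been made.

Setting $e_j=u_j$ and dropping the remainders in (16) recovers the two-mode model. Its asymmetric combined branches, found numerically in [10], then have the closed form

$$
X=\frac{(\Gamma_0-\Gamma_1)N-2\sigma\delta}{6\Gamma-\Gamma_0-\Gamma_1},\qquad Z=\pm\sqrt{D^2-X^2},\qquad E_{0,1}=\bar E\pm\sigma\Gamma D ,
$$

with profiles given by (13).

## III. Results

### The complete weakly nonlinear diagram

**Theorem 1.** *For each $\Lambda$ there is $\epsilon>0$ such that, under (11), the following holds for either sign of $\sigma$, with a positive analytic threshold $D_c(N)$.*

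*(a) For each $(N_0,N_1)$ there is exactly one symmetric doublet state. If $-\sigma D\le D_c(N)$, there is no other. If $-\sigma D>D_c(N)$, there are exactly two others. They are mirror images and arise in a supercritical pitchfork.*

*(b) The symmetric state is spectrally stable for $-\sigma D\le D_c(N)$. Beyond this threshold it has exactly one unstable eigenvalue, which is real. The asymmetric states are spectrally stable.*

*(c) All spectrally stable states with $D\ge0$ are orbitally stable, modulo the phases, or modulo $U(2)$ if $D=0$.*

*(d) The equation $D_c(N)=N$ has one root, $N_{\rm cr}=(1+o(1))\,\delta/(2\Gamma)$ as $\delta\to0$. For $N_{\rm cr}\le N\le\epsilon$,*

$$
D_c(N)=\delta^{\,1+O(N)}/(2\Gamma). \tag{19}
$$

*Proof of (a).* For $|X|\le\epsilon$ and $0\le s\le\epsilon^2$, Eqs. (12) and (16) give

$$
G|_{X=0}=O(\epsilon^2),\quad G_X=2\sigma\Gamma+O(\epsilon),\quad G_N=O(\epsilon),\quad G_s=O(1).
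$$

So $G=0$ has a unique root $X=\xi(N,s)$. It is analytic, with $\xi=O(\epsilon^2)$, $\xi_N=O(\epsilon)$ and $\xi_s=O(1)$.

Define $D_c=-\sigma\xi(N,0)$. This is positive because $\xi=a/\beta$ and $a>0$ at $s=0$. Equation (18) becomes $-\sigma D=(\xi^2+s)^{1/2}$, and $\partial_s(\xi^2+s)=1+O(\epsilon^2)$. A root $s\in(0,D^2]$ therefore exists exactly when $-\sigma D>D_c$. It is unique, and

$$
Z^2=(D^2-D_c^2)(1+O(\epsilon^2)).
$$

*Proof of (b).* Here $\|R(0)\|=O(\epsilon)$, $\Delta=O(\epsilon)$ and $d_{12}\ge1/(2\Lambda)$.

We first exclude nonreal $z$ by estimating the second sum in (8). The terms with $d_{jk}^2\ge2|z|$ contribute at most $4\langle\eta,R(0)\eta\rangle=O(\epsilon)\|\eta\|^2$. Other terms occur only if $|z|>d_{12}^2/2\ge2\Delta^2$. By the first identity in (8), they contribute at most

$$
\frac{2|z|\,|m_{01}|}{|\Delta^2+z|^2}\le\frac{8|m_{01}|}{|z|}=O(\epsilon^2)\|\eta\|^2 .
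$$

Hence $\eta=0$. For $z\ge0$, Eq. (6) gives $F'=1+O(\epsilon)$. There is thus one unstable eigenvalue if $Q<0$, and none otherwise.

Next we show that $Q\ne0$ away from the threshold. If $D=0$, then $Q=\Delta>0$. Otherwise, let $\eta$ be a null vector of $1+\sigma K(0)$, that is, a solution of the linearization of (3). Let $(\dot X,\dot Z)$ be the variation of the right side of (15) along $\eta$.

By the linearization of (14), $\eta$ is the derivative of $W(\gamma)$ along $(0,\dot X,\dot Z)$. The identities $X^2+Z^2=D^2$ and $aZ-bX=0$ follow from (15). Differentiating them shows that $(\dot X,\dot Z)$ lies in the kernel of the Jacobian of $(X^2+Z^2,\,ZG)$.

The determinant of that Jacobian is $2XG$ on (17), and $2Z^2(2XG_s-G_X)$ on (18). It vanishes only at the threshold. Elsewhere, therefore, $\eta=0$.

It remains to find the sign of $Q$ at one point of each connected parameter region. The symmetric region below threshold contains $D=0$, so $Q>0$ there. Beyond threshold, take $N=-\sigma D=\epsilon$.

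- The symmetric state has $\Delta=O(\epsilon^2)$ and $\theta(0)=\Gamma+O(\epsilon)$. So $Q=-2\Gamma\epsilon+O(\epsilon^2)<0$.
- The asymmetric states have $\cos2\alpha=X/D=O(\epsilon)$. By (12), $f=e_0e_1\cos2\alpha-\frac12(e_0^2-e_1^2)\sin2\alpha$ has norm $O(\epsilon)$. So $Q=2\Gamma\epsilon+O(\epsilon^2)>0$.

At the threshold, $Q=0$ by continuity.

*Proof of (c).* If the doublet state is unique, it is the minimizer of Lemma 2. The remaining case is $\sigma=-1$ with $D>D_c$. There $Q<0$ for the symmetric state, so it does not minimize (10). The minimizers are the two asymmetric orbits. Each is stable, since they are a positive distance apart.

*Proof of (d).* For even complex $W$, the functions $e_0,e_1$ are eigenfunctions of opposite parity whose eigenvalues differ by $a$. If $a=0$, their Wronskian would be constant and integrable, hence zero. This is impossible, so $a\ne0$.

For a suitable constant $C$, $\log(C/|a[tW]|)$ is thus a positive harmonic function of $t$ in a disk of radius proportional to $1/\|W\|$. Harnack's inequality between $t=0$ and $t=1$ gives $\Delta=\delta^{1+O(N)}$ for symmetric states. At threshold $D_c=\Delta/|\beta|$, which is (19).

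Since $D_c=O(\epsilon^2)$ and $D_c'=O(\epsilon)$, the root $N_{\rm cr}$ exists and is unique. Equation (19) first gives $N_{\rm cr}=O(\sqrt\delta)$, and then the stated asymptotics. ∎

### Cross-sections at fixed $\mu_2$

On even functions $K(0)=R(0)$, because $f$ is odd for a symmetric state. Differentiating (3) along the symmetric family therefore gives

$$
\frac{\partial E_i}{\partial N_k}=\sigma M_{ik},\qquad M_{ik}=\langle\phi_i^2,[1+\sigma R(0)]^{-1}\phi_k^2\rangle . \tag{20}
$$

The matrix $M$ is positive definite, since $\phi_0^2$ and $\phi_1^2$ are independent. Under (11), its entries are $\Gamma+O(\epsilon)$.

Let $v$ occupy level $j$, and let $|\mu_2-\omega_j|\le\Gamma\epsilon/2$. By (20), symmetric states with $E_j=\mu_2$ exist exactly when $\sigma(\mu_2-\omega_j)>0$. They form one arc, which joins S2 to AN1 for $j=0$, and AN2 to S1 for $j=1$. Along it $\mu_1$ is strictly monotone, since $\det M>0$.

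Set $p=0$ for attraction and $p=1$ for repulsion. The arc with $j=p$ is C4, and the other is C2.

Along either arc $dN=O(\epsilon)\,dD$, so $-\sigma D-D_c(N)$ is strictly monotone. The arc has a pitchfork in its interior, necessarily only one, exactly when $N>N_{\rm cr}$ at its end $-\sigma D=N$. This condition reads

$$
\sigma(\mu_2-\mu^{(j)})>0,\qquad \mu^{(j)}=\omega_j+\sigma\delta/2+o(\delta), \tag{21}
$$

where $\mu^{(j)}$ is the value of $E_j$ at $N=-\sigma D=N_{\rm cr}$.

On the asymmetric family, $X$ and $s$ have gradients $O(\epsilon)$ in $(N,D)$. From $E_{0,1}=\bar E\mp\beta D/2$, the Jacobian $\partial E_i/\partial N_k$ equals $2\sigma\Gamma I+O(\epsilon)$. Hence $N_j$ is nearly constant along a curve $E_j=\mu_2$. In particular, C3 runs from the pitchfork on C4 to $N_{1-p}=0$, where it ends on AS2.

The bridges and the branches bifurcating from them thus give five scenarios.

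| Branches | Attraction | Repulsion |
|---|---|---|
| C1, C2, C3, C4 | $\mu_2<\mu^{(0)}$ | $\mu_2>\mu^{(1)}$ |
| C1, C2, C4 | $\mu^{(0)}<\mu_2<\omega_0$ | $\omega_1<\mu_2<\mu^{(1)}$ |
| C1, C2 | $\omega_0<\mu_2<\mu^{(1)}$ | $\mu^{(0)}<\mu_2<\omega_1$ |
| C2 | $\mu^{(1)}<\mu_2<\omega_1$ | $\omega_0<\mu_2<\mu^{(0)}$ |
| none | $\mu_2>\omega_1$ | $\mu_2<\omega_0$ |

Reference [10] lists four scenarios. It reports C4 absent in both entries of the second row, and all combined states absent for $\omega_0<\mu_2<\omega_1$ with repulsion.

Its computed bifurcation points are consistent with our formulas. With its values $\omega_0=0.1328$ and $\omega_1=0.1557$, the leading-order prediction at every pitchfork is $|\mu_1-\mu_2|\approx\delta=0.0229$. The four values obtained in [10] are $0.0219$, $0.0224$, $0.0245$ and $0.0239$.

### Attraction at arbitrary amplitude

We now drop (11). Some statements use the following description of a DWP, which the trap (2) satisfies:

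$$
V\in C^2,\quad V''\ \text{bounded},\quad V''(0)<0,\quad V\ge cx^2-C\ \text{ for some } c>0 . \tag{22}
$$

**Theorem 2.** *Let $\sigma=-1$.*

*(a) For every $N>0$, a connected set of symmetric doublet states of norm $N$ joins an S state to an AN state.*

*(b) Assume (22) and fix $0<d\le1$. For all sufficiently large $N$ and all $D\in[dN,N]$, the orbitally stable set of Lemma 2 consists entirely of asymmetric states.*

*Proof.* (a) The map $W\mapsto-\rho[W]$ is compact on even $L^2$ functions. Solutions of $W=-t\rho[W]$ with $0\le t\le1$ satisfy $|\int W\psi^2|\le N\|\psi\|\|\psi'\|$. This bounds $\phi_0,\phi_1$ in $\mathcal X$, and hence $W$ in $L^2$. The Leray-Schauder degree is therefore one, and continuation in $N_0/N\in[0,1]$ gives the connected set.

(b) Suppose there is a sequence of symmetric minimizers with $N\to\infty$. We may assume $N_j/N\to\tau_j$, with $\tau_0>\tau_1$. Put $k_j=\sqrt{2\max(-E_j,0)}$. Since $V\ge0$, the sharp Lieb-Thirring inequality [21] gives

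$$
\tfrac12\|W\|^2\ge\tfrac23\sum_jk_j^3 .
$$

For $V=0$, equality holds for reflectionless potentials, whose negative eigenvalues can be prescribed. With $N_2=0$, we obtain

$$
J(W)+\frac{N_0^3+N_1^3}{24}\ge\frac23\sum_{j=0}^2\Big(k_j-\frac{N_j}2\Big)^2\Big(k_j+\frac{N_j}4\Big). \tag{23}
$$

For an upper bound, let $W_*$ be reflectionless with eigenvalues $-\tau_j^2/8$, omitting the second if $\tau_1=0$. Take the trial potential $N^2W_*(Nx)$. Rescaling and min-max with compactly supported functions give $E_j\le-N_j^2/8+o(N^2)$ for it.

At a minimizer, the left side of (23) is therefore $o(N^3)$. Hence $k_j=N_j/2+o(N)$. It follows that $\Delta\to\infty$, and that $d_{12}\to\infty$ if $\tau_1>0$.

By symmetry, $\langle\phi_j,x\phi_j\rangle=0$. The sum rule $\sum_k(E_k-E_j)|\langle\phi_k,x\phi_j\rangle|^2=\frac12$ then gives

$$
\|x\phi_0\|^2\le\frac1{2\Delta},\qquad \|x\phi_1\|^2\le\frac1{2\Delta}+\frac1{d_{12}} .
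$$

Whether or not $\tau_1=0$, the density $\rho/N$ concentrates at the origin. So $N^{-1}\int V''\rho\to V''(0)<0$.

But translations preserve the constraints and change only the term $\int V\rho$ of the energy. A minimizer must therefore have $\int V''\rho\ge0$, a contradiction. ∎

### Repulsion at arbitrary amplitude

**Theorem 3.** *Let $\sigma=+1$, $j\in\{0,1\}$ and $\mu_2>\omega_j$. Consider all doublet states with $E_j=\mu_2$, and put $\tau=N_0/N$.*

*(a) They form a compact set. The symmetric ones form exactly one analytic arc $\Sigma$, parametrized by $\tau\in[0,1]$, from an AN state to an S state. Along $\Sigma$, $\mu_1$ is strictly monotone.*

*(b) For $\tau\ge\frac12$ there are no asymmetric states, and the states on $\Sigma$ are orbitally stable.*

*(c) Suppose $Q<0$ at the AN end. Then a connected set of asymmetric states accumulates on $\Sigma$ at a point with $0<\tau<\frac12$, and contains an AS state.*

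*(d) Under (22), the hypothesis of (c) holds for all sufficiently large $\mu_2$.*

*Proof of (a) and (b).* Consider any sequence of doublet states with bounded $E_0$. Then $\phi_0$ is bounded in $\mathcal X$. Along a subsequence, $\phi_0^2\ge c>0$ on a fixed interval $I$, so $\int_I\rho\le E_0/c$. Two test functions with disjoint supports in $I$ now bound $E_1$. From $\int(V+\rho)\rho\le E_1N$ we obtain

$$
N\le\int[(E_1+1-V)\rho-\rho^2]\le\tfrac14\int(E_1+1-V)_+^2,\qquad \|W\|^2\le E_1N . \tag{24}
$$

Thus a bound on $E_0$ bounds $E_1$, $N$ and $\|W\|$. Compactness follows from the weak continuity of $\rho[W]$.

Since $1+R(0)>0$, the unique symmetric state of Lemma 2 is analytic in $(N_0,N_1)$, and (20) holds. We claim that $M_{01}\ge0$.

For $N_0N_1>0$, use $(E_0,E_1)$ as local parameters and take $\Phi_j>0$ for $x>0$. The derivative $(p_0,p_1)=\partial\Phi/\partial E_0$ is the unique minimizer, among even-odd pairs, of

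$$
\tfrac12\sum_k\langle p_k,(H-E_k)p_k\rangle+\int(\Phi_0p_0+\Phi_1p_1)^2-\int\Phi_0p_0 .
$$

Its quadratic part is positive definite because $\phi_0^2$ and $\phi_1^2$ are independent. Replacing $(p_0,p_1)$ by $(|p_0|,-|p_1|)$ on $x>0$ does not increase the functional. So $p_1\le0$ there, and $(M^{-1})_{10}=\partial N_1/\partial E_0\le0$. This proves the claim.

If only level $k$ is populated, the same argument gives $\partial\Phi_k/\partial E_k\ge0$ on $x>0$, not identically zero. The other level then rises strictly, so $M_{01}>0$.

On every ray of fixed $\tau$ we now have

$$
dE_j/dN=\tau M_{j0}+(1-\tau)M_{j1}>0 . \tag{25}
$$

By the bounds above, $E_j$ increases from $\omega_j$ to infinity. Each ray thus meets $E_j=\mu_2$ once, transversally. This gives $\Sigma$, and $\det M>0$ gives the monotonicity of $\mu_1$. Part (b) is Lemma 2.

*Proof of (c).* We use the degree argument of global bifurcation theory [22]. For $W\in L^2$, put $r=\tau\phi_0^2+(1-\tau)\phi_1^2$, which is positive almost everywhere. As $n$ runs from $0$ to $\infty$, $E_j[nr]$ increases with positive derivative from $\omega_j$ to $\infty$. Define $n$ by $E_j[nr]=\mu_2$, and set $T(W,\tau)=nr$.

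The map $T$ is smooth and compact, and its fixed points are exactly the states under consideration. On $\Sigma$,

$$
T_W\eta=-K(0)\eta+\dot n\,r,\qquad \langle\phi_j^2,T_W\eta\rangle=0 ,
$$

and $T_W$ preserves parity.

An even null vector of $1-T_W$ would have the form $\eta=\dot n[1+R(0)]^{-1}r$, with $\langle\phi_j^2,\eta\rangle=0$. By (25), it vanishes. The even subspace therefore contributes a constant sign to the fixed-point index along $\Sigma$.

On odd functions $\dot n=0$, and the contribution is $\operatorname{sign}Q$. At $\tau=\frac12$ we have $Q=\Delta>0$. The indices at $\tau=0$ and $\tau=\frac12$ are therefore opposite.

Let $\mathcal F$ be the compact set of fixed points with $0\le\tau\le\frac12$. Let $\mathcal F_0$ consist of its asymmetric points at $\tau=0$. This set is compact, because the AN state is nondegenerate and hence isolated at $\tau=0$.

Suppose no connected subset of $\mathcal F$ joins $\Sigma$ to $\mathcal F_0$. Then $\mathcal F$ splits into two disjoint compact sets, one containing $\Sigma\cap\mathcal F$ and the other $\mathcal F_0$. By (b), the first has only the symmetric fixed point at each of $\tau=0$ and $\tau=\frac12$. Homotopy invariance in a neighborhood of it makes the two indices equal, a contradiction.

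Hence a continuum $\mathcal C\subset\mathcal F$ joins $\Sigma$ to an AS state. The component of $\mathcal C\setminus\Sigma$ containing that state accumulates on $\Sigma$, by the boundary-bumping theorem for continua. At an accumulation point, the implicit function theorem forces $Q=0$. So $0<\tau<\frac12$ there.

*Proof of (d).* The mechanism is the instability of a dark soliton on a barrier, studied for weak potentials in [23]. Write $U=\Phi_1$ for the AN state, positive for $x>0$, and $\mu=E_1\ge\mu_2$. We first show that $L_+=H-\mu+2U^2$ is positive for large $\mu$.

Choose $\ell$ with $V'<0$ on $(0,3\ell]$. The maximum principle gives $U^2\le\mu$. For a lower bound, take $x_1\in[\ell,3\ell]$, and let $x_*$ maximize $\cos[\pi(x-x_1)/\ell]/U$ on $|x-x_1|\le\ell/2$. At $x_*$ we have $U''/U\ge-\pi^2/\ell^2$, so

$$
U(x_1)^2\ge U(x_*)^2\ge\mu-C\ge\mu/2 .
$$

Suppose the lowest eigenvalue $\nu$ of $L_+$ is nonpositive, with even eigenfunction $\zeta>0$. On $x>0$, the ratio $y=\zeta/U$ satisfies

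$$
(U^2y')'=2(2U^2-\nu)U^2y\ge4U^4y .
$$

The Wronskian $U^2y'$ increases to zero at infinity, so $y$ decreases. In the variable $t=\int dx/U^2$, we have $y_{tt}\ge\mu^3y/2$ over $[2\ell,3\ell]$. This interval has $t$-length at least $\ell/\mu$. Therefore

$$
y(2\ell)\ge y(3\ell)\cosh\big(\ell\sqrt{\mu/2}\big). \tag{26}
$$

Differentiating the stationary equation gives $L_+U'=-V'U$. Pairing with $\zeta$ and integrating by parts, we find

$$
\int_0^\infty V'U^2y\,dx=\frac\nu2\int_0^\infty U^2y'\,dx\ge0 .
$$

On the left, the interval $[0,3\ell]$ contributes at most $-c\mu\,y(2\ell)$. By (22) and (24), the rest contributes at most

$$
Cy(3\ell)\int(1+V)U^2\le C\mu^{7/2}y(3\ell).
$$

For large $\mu$ this contradicts (26). So $L_+>0$.

Now let $m$ be the maximum of $2\int U^2\chi^2/\langle\chi,L_+\chi\rangle$ over even $\chi$. Taking $\chi=\phi_0$ shows that $m>1$. A maximizer satisfies $2U^2\chi=\frac m{1-m}(H-\mu)\chi$.

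On odd functions, $K(0)=2U(H-\mu)^{-1}U$. Hence $U\chi$ is an eigenfunction of $K(0)$ with eigenvalue $m/(1-m)<-1$. This means $Q<0$. ∎

For the trap (2), with the values of $\omega_0,\omega_1$ quoted above, part (a) gives C2 at $\mu_2=0.14$ and C4 at $\mu_2=0.16$. These are the two repulsive cross-sections in which Ref. [10] reports them absent.

For $j=1$, parts (c) and (d) establish the connection from C4 to AS2 at arbitrarily strong nonlinearity. For $j=0$, they give a connection from C2 to AS1, which was not found in [10]. Part (a) also shows that the repulsive branch C1 cannot be continued to arbitrarily large $\mu_1$ at fixed $\mu_2$.

## IV. Conclusions

We have analyzed the combined states of the two-component NLS model in a DWP without a modal truncation. For weak tunneling and small norm, the doublet states are completely classified. There are one or three for each pair of populations, according to a single threshold in the population difference, and their spectral stability is known. This proves the main scenario of Ref. [10] in that regime and corrects three of the others.

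At arbitrary amplitude, the attractive model has stable sets of asymmetric combined states for large norms. In the repulsive model, symmetry can break only if the component with a node is the more populated one. Its bridges are unique, and they are connected to asymmetric single-component states at large chemical potential. Lemma 1 also shows that the oscillatory instabilities seen in [10] require both $N_1>N_0$ and $E_1-E_0>E_2-E_1$.

Several questions remain. We have not evaluated $\epsilon$, so the exact count of Theorem 1 is not asserted for the specific parameters in (2). At large amplitude, the asymmetric states have not been shown to be unique or to form smooth curves. For $N_1>N_0$, the stability obtained is only spectral. It would also be of interest to treat unequal interaction coefficients, for which the two components no longer share one self-consistent potential.

## References

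1. M. Albiez et al., Phys. Rev. Lett. **95**, 010402 (2005).
2. P. G. Kevrekidis, Z. Chen, B. A. Malomed, D. J. Frantzeskakis and M. I. Weinstein, Phys. Lett. A **340**, 275 (2005).
3. A. Smerzi, S. Fantoni, S. Giovanazzi and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).
4. E. Kirr, P. G. Kevrekidis, E. Shlizerman and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008).
5. R. Fukuizumi and A. Sacchetti, J. Stat. Phys. **145**, 1546 (2011).
6. W. H. Aschbacher, J. Fröhlich, G. M. Graf, K. Schnee and M. Troyer, J. Math. Phys. **43**, 3879 (2002).
7. E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).
8. D. E. Pelinovsky and T. V. Phan, J. Differential Equations **253**, 2796 (2012).
9. M. Curran, R. Marangell, J. L. Marzuola, Y. Muda and H. Susanto, arXiv:2612.01005.
10. C. Wang, P. G. Kevrekidis, N. Whitaker and B. A. Malomed, Physica D **237**, 2922 (2008); arXiv:0805.0023.
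11. I. I. Satija et al., Phys. Rev. A **79**, 033616 (2009).
12. M. C. Tichy, J. F. Sherson and K. Mølmer, arXiv:1204.5896.
13. B. Noris, H. Tavares and G. Verzini, arXiv:1405.5549.
14. K. Yagasaki and S. Yamazoe, arXiv:2005.10317.
15. H. Xu, P. G. Kevrekidis and T. Kapitula, arXiv:1607.04598.
16. B. Deconinck, P. G. Kevrekidis, H. E. Nistazakis and D. J. Frantzeskakis, Phys. Rev. A **70**, 063605 (2004).
17. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).
18. P. A. Markowich, G. Rein and G. Wolansky, arXiv:math-ph/0101020.
19. T. Chen and A. Urban, arXiv:2112.12119.
20. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
21. E. H. Lieb and W. E. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
22. P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).
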